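# A local limit theorem for the diameter of the minimum spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n$ be the minimum spanning tree of the complete graph on $n$ vertices with i.i.d. continuous edge weights, and let $D_n$ be its diameter for the graph distance. It is known that $n^{-1/3}D_n$ converges in distribution. We prove that the limit has a continuous density $f$ and that $n^{1/3}\mathbf P(D_n=k)-f(kn^{-1/3})\to0$ uniformly in $k$. This is the analogue for the minimum spanning tree of Szekeres' theorem on uniform labelled trees. We also show that $M_n$ has a single center with probability $\frac12+O(n^{-1/3})$, and we obtain a scaling limit for $M_n$ conditioned on the exact value of its diameter.

## 1 Introduction

For many models of random trees, one knows the asymptotic probability that the height or the diameter takes one given value. For uniform labelled trees, such local limit theorems go back to Rényi & Szekeres [13] for the height and to Szekeres [14] for the diameter. Flajolet, Gao, Odlyzko & Richmond [7] treated the height of simply generated trees, and Broutin & Flajolet [4] the height and diameter of non-plane binary trees. All these proofs rely on generating functions.

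Much less is known about the minimum spanning tree $M_n$ of the complete graph. The problem of finding its diameter $D_n$ was posed by Frieze & McDiarmid [8]. Addario-Berry, Broutin & Reed [2] showed that $D_n$ is of order $n^{1/3}$. Addario-Berry, Broutin, Goldschmidt & Miermont [1] then proved that $M_n$ has a scaling limit, so that $n^{-1/3}D_n$ converges in distribution. Broutin & Marckert [5] constructed this limit from a Brownian motion with parabolic drift.

These results leave open whether Szekeres' theorem has an analogue for $M_n$. Convergence in distribution does not give the order of $\mathbf P(D_n=k)$. Nor does it say anything about the parity of $D_n$, which decides whether the tree has one center or two. Our main result (Theorem 4) is the local limit theorem for $D_n$, uniformly over all integers. To our knowledge, even the bound $\mathbf P(D_n=k)=O(n^{-1/3})$ is new. From the same arguments we obtain the scaling limit of $M_n$ given $D_n=k$ (Theorem 5).

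The proof does not use any formula for the law of $D_n$. The tree $M_n$ splits into blocks which are, conditionally, independent uniform trees. Inside a block we detach a subtree and insert its root into a longest path. If the insertion point is chosen correctly, the diameter increases by exactly one. Counting these moves shows that $\mathbf P(D_n=k)$ cannot decrease quickly in $k$. A second argument, which resamples the two ends of the longest path independently, shows that the limit density has no upward jump either.

Several ingredients have precedents. Stringing subtrees along a path is the mechanism of Joyal's proof of Cayley's formula [10]. Stopping a tree component when it first meets a cycle is close to the frozen random graph of Contat & Curien [6]. Wang [15] conditions trees on an exact height or diameter by cutting at a fixed distance from a tip and by separating the two ends of a longest path into asymptotically independent rooted trees. We use cuts of both kinds. Our treatment of the supercritical phase follows the scheme of [2].

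Section 2 introduces the blocks and a canonical longest path. The results are stated in Section 3 and proved in Sections 4 and 5.

## 2 Preliminaries and notation

Throughout, $n\ge3$ and $a:=n^{1/3}$. We often write $M$ and $D$ for $M_n$ and $D_n$. Paths are self-avoiding, and the length of a path is its number of edges. The letters $c,C$ denote positive constants which do not depend on $n$ and may change from line to line.

### 2.1 The minimum spanning tree and its scaling limit

The law of $M$ does not depend on the continuous law of the weights. We give the edges of the complete graph on $[n]=\{1,\dots,n\}$ independent exponential weights of mean $n$. The edges of weight at most $t$ form an Erdős–Rényi graph $G(t)$ with edge probability $p_t=1-e^{-t/n}\le t/n$.

By Kruskal's algorithm, the edges of $M$ of weight at most $t$ form a spanning tree of each component of $G(t)$. In particular, the path of $M$ between two vertices of a component of $G(t)$ lies in that component, and an acyclic component is a subtree of $M$.

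Let $\overline M_n$ be $M_n$ equipped with its graph distance divided by $a$ and with the uniform probability measure. By [1, Theorem 1.1], $\overline M_n$ converges in distribution, for the Gromov–Hausdorff–Prokhorov topology, to a compact measured real tree $\mathscr M$. Writing $\Delta$ for the diameter of $\mathscr M$, we therefore have
$$(\overline M_n,\,D_n/a)\xrightarrow{(d)}(\mathscr M,\Delta).\tag{1}$$
This is the only fact about $\mathscr M$ that we use. We also use Harris' inequality, the van den Berg–Kesten (BK) inequality [3], and the fact that the space of metric measure spaces is complete and separable for the Gromov–Prokhorov distance [9].

### 2.2 Blocks

Consider the vertex sets of the acyclic components of $G(t)$, for all $t\ge0$. Any two of them are nested or disjoint, and every singleton is one of them. The maximal ones therefore form a partition of $[n]$. We call them the *blocks*. Each block induces a subtree of $M$.

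A *configuration* is a pair $\omega=(T,\mathcal B)$, where $T$ is a tree on $[n]$ and $\mathcal B$ is a partition of $[n]$ into sets, again called blocks, which induce subtrees of $T$. Thus $M$ with its blocks is a random configuration.

**Lemma 1.** *Two configurations with the same blocks and the same edges between distinct blocks have the same probability.*

**Proof:** it suffices to replace the tree $\tau$ on one block $B$ by another tree $\tau'$. Fix a permutation of the pairs of vertices of $B$ which maps the edges of $\tau$ onto those of $\tau'$, and permute the weights accordingly. This preserves their joint law.

Suppose that $B$ is a block with tree $\tau$, and let $t$ be a time at which $B$ is an acyclic component. After the permutation, $B$ is an acyclic component at time $t$ with tree $\tau'$. Before time $t$, the components outside $B$ are unchanged. From time $t$ on, every component keeps its vertex set and its number of edges, so it is acyclic exactly when it was before. Hence the blocks are unchanged, and Kruskal's algorithm accepts the same edges among those not contained in $B$. The inverse permutation gives the converse. ∎

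### 2.3 The spine and its branches

Let $(T,\mathcal B)$ be a configuration, with graph distance $d$ and diameter $D$. To break ties, set $\eta_v=2^{-v-1}$ for $v\in[n]$. There is a unique pair of distinct vertices maximizing $d(u,v)+\eta_u+\eta_v$. The path between them has length $D$. We call it the *spine*.

**Lemma 2.** *A path $u=x_0,\dots,x_k=v$, with $k\ge1$, is the spine if and only if every vertex $w$ off the path satisfies*
$$d(w,x_i)+\eta_w<\min\big(i+\eta_u,\;k-i+\eta_v\big),\tag{2}$$
*where $x_i$ is the vertex of the path nearest to $w$.*

**Proof:** necessity follows by comparing $\{u,v\}$ with $\{w,v\}$ and $\{u,w\}$. Conversely, the vertices of the path satisfy (2) with a weak inequality. If $w,w'$ have nearest vertices $x_i,x_j$ with $i\le j$, then
$$d(w,w')+\eta_w+\eta_{w'}\le(i+\eta_u)+(j-i)+(k-j+\eta_v)=k+\eta_u+\eta_v.\qquad∎$$

Let $e=(x,y)$ be an oriented edge of $T$. We use the following terms.

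- The *branch* $T_e$ is the component of $y$ after deletion of $e$.
- The set $S_e$ consists of the vertices of $T_e$ in the block of $y$. It induces a subtree.
- The *tip* $v_e$ is the vertex $w$ of $T_e$ maximizing $d(y,w)+\eta_w$, and $H_e:=d(y,v_e)$.
- The edge $e$ is *active* if $H_e\ge1$ and the vertex following $y$ on the path to $v_e$ belongs to $S_e$.

If $e$ is on the spine, then $v_e$ is the end of the spine towards which $e$ points. By Lemma 1, replacing the tree on $S_e$ by any other tree preserves the probability of the configuration. It also preserves $S_e$ and the vertex set of $T_e$.

Finally, let $\gamma>0$. An interior vertex $x_i$ of a path is *$\gamma$-thick* if $x_{i-1},x_i,x_{i+1}$ lie in one block and both $S_{(x_{i-1},x_i)}$ and $S_{(x_{i+1},x_i)}$ have at least $\gamma a^2$ vertices.

## 3 Main results

The following estimate contains all the random graph analysis that we need.

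**Proposition 3.** *For every $q>0$ there is a constant $C_q$ such that, for all $n$ and all $1\le\Lambda\le n^{1/100}$, the following hold with probability at least $1-C_q\Lambda^{-q}$:*

*(a) $a\Lambda^{-2}\le D\le a\Lambda^4$;*

*(b) every path of $M$ of length at least $a\Lambda^{-1/3}$ has at least $a\Lambda^{-3}$ vertices which are $\Lambda^{-3}$-thick.*

Our main result is the local limit theorem.

**Theorem 4.** *The law of $\Delta$ has a density $f$ which is continuous on $\mathbb R$, has bounded variation and vanishes at infinity. Moreover,*
$$\sup_{k\in\mathbb Z}\Big|\,n^{1/3}\,\mathbf P(D_n=k)-f\big(kn^{-1/3}\big)\Big|\xrightarrow[n\to\infty]{}0,\tag{3}$$
*and*
$$\sum_{k\in\mathbb Z}\big|\mathbf P(D_n=k+1)-\mathbf P(D_n=k)\big|\le Cn^{-1/3}.\tag{4}$$

**Remark 1.** By Jordan's theorem, a tree has one center if its diameter is even and two if it is odd. Hence (4) shows that $M_n$ has a single center with probability $\frac12+O(n^{-1/3})$.

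**Theorem 5.** *There is a family of laws $\mathbf Q_\xi$, indexed by $\{\xi:f(\xi)>0\}$ and weakly continuous in $\xi$, with the following property. If $k_n$ are integers such that $k_nn^{-1/3}\to\xi$, then the law of $\overline M_n$ given $D_n=k_n$ converges weakly to $\mathbf Q_\xi$ for the Gromov–Prokhorov topology. This family is a version of the conditional law of $\mathscr M$ given $\Delta=\xi$.*

**Remark 2.** The proof gives no formula for $f$ and does not show that $f$ is positive on all of $(0,\infty)$. We also do not prove Theorem 5 for the stronger Gromov–Hausdorff–Prokhorov topology.

## 4 Proof of Proposition 3

We may assume that $\Lambda$, and hence $n$, is large. We call an event *likely* if, for every $q$, it fails with probability $O(\Lambda^{-q})$, uniformly in $n$ and $\Lambda\le n^{1/100}$.

**Long paths in random graphs.** Consider the restriction of $G(t)$ to a fixed set of $N$ vertices, and put $\theta=tN/n$. Let $U(\ell)$ be the probability that a given vertex starts a path of length $\ell$ in this graph. The next lemma is in the spirit of the diameter bounds of Nachmias & Peres [12].

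**Lemma 6.** *Let $0<\varepsilon\le1$ and $\ell\ge1$.*

*(i) If $\theta\le1+\varepsilon$ and $\ell\le1/\varepsilon$, then $U(\ell)\le6/\ell$.*

*(ii) If $\theta\le1-\varepsilon$, then $U(\ell)\le(4/\ell)\,e^{-\varepsilon\ell/2}$.*

*(iii) The expected number of components containing a path of length $3\ell$ is at most $nU(\ell)^2/\ell$.*

**Proof:** remove the given vertex, and let $Y$ count the vertices which start a path of length $\ell-1$ in what remains. By Jensen's inequality,
$$U(\ell)=1-\mathbf E\,e^{-tY/n}\le1-e^{-\theta U(\ell-1)}.$$
Since $1/(1-e^{-s})\ge1/s+1/2$, induction gives $1/U(\ell)\ge\frac12\sum_{i<\ell}\theta^{-i}$. In case (i), each term of the sum is at least $e^{-1}$. In case (ii), the sum is at least $\ell\,\theta^{-(\ell-1)/2}$ by the arithmetic–geometric mean inequality.

For (iii), a path of length $3\ell$ has more than $\ell$ vertices which start two edge-disjoint paths of length $\ell$. By the BK inequality, a given vertex does so with probability at most $U(\ell)^2$. ∎

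From now on in this section, $\varepsilon:=\Lambda/a$ and $t_\pm:=1\pm\varepsilon$.

**Lemma 7.** *It is likely that $G(t_+)$ has a component $K$ with $|K|\ge a^2$ such that every path of $M$ has at most $Ca\Lambda^{-1/2}$ vertices outside $K$.*

**Proof:** put $\varepsilon_i=(5/4)^i\varepsilon$, $t_i=1+\varepsilon_i$ and $\Lambda_i=a\varepsilon_i$. Let $I$ be the last index with $\varepsilon_I\le1/100$. Let $K_i$ be the largest component of $G(t_i)$, ties being broken by the smallest label. We will take $K=K_0$.

*Step 1.* We claim that, for $i\le I$,
$$\mathbf P\big(|K_i|<\tfrac32\varepsilon_in\big)\le e^{-c\Lambda_i^3}.\tag{5}$$
We use the classical exploration (see Karp [11]), which processes one vertex per step and one component after another. Give each vertex an independent sequence of trials with success probability $p_{t_i}$. At step $s$, an undiscovered vertex is joined to the processed vertex if its $s$-th trial succeeds.

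Let $Z_s$ count the vertices whose first $s$ trials fail. Then $W_s=e^{t_is/n}Z_s$ is a martingale started from $n$. If a component is completed at step $s$, then $Z_s\ge n-s$. When $\sigma=s/n$ lies in $[0.1\varepsilon_i,1.7\varepsilon_i]$, this implies
$$W_s/n\ge(1-\sigma)e^{t_i\sigma}\ge\exp(\varepsilon_i\sigma-0.52\,\sigma^2)\ge1+\varepsilon_i^2/100.$$
At $s=\lfloor1.7\varepsilon_in\rfloor$, $W_s$ is a sum of $n$ i.i.d. variables in $[0,2]$ with variance at most $2\varepsilon_i$. The maximal form of Bernstein's inequality bounds the probability of such a deviation by $e^{-c\varepsilon_i^3n}$. If no component is completed in this range of steps, then $|K_i|\ge\frac32\varepsilon_in$. This proves (5).

*Step 2.* Condition on $K_i$ having vertex set $V$, where $|V|\ge\frac32\varepsilon_in$. The weights of the pairs outside $V$ are then conditioned on an event which is increasing in these weights, namely that no component beats $V$. By Harris' inequality, this conditioning can only decrease the probability that $G(t_{i+1})-V$ contains a long path.

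For this graph, $\theta\le(1+\frac54\varepsilon_i)(1-\frac32\varepsilon_i)\le1-\varepsilon_i/4$. Put $\ell_i=\lceil a\Lambda_i^{-1/2}\rceil$. By Lemma 6, it contains a path of length $3\ell_i$ with probability at most $16\Lambda_i^{3/2}e^{-\sqrt{\Lambda_i}/4}$. Summing over $i$, it is likely that, for every $i\le I$, we have $|K_i|\ge\frac32\varepsilon_in$ and $G(t_{i+1})-K_i$ has no path of length $3\ell_i$.

Let $P$ be a path of $M$. Each $P\cap K_i$ is empty or is a subpath lying in $G(t_i)$. Removing $K_i$ from $P\cap K_{i+1}$ leaves at most two paths of $G(t_{i+1})-K_i$. Counting vertices, we get
$$|P\cap K_{i+1}|\le|P\cap K_i|+6\ell_i,\qquad i<I.\tag{6}$$

*Step 3.* Condition on $G(t_I)$, with $|K_I|\ge cn$. Start from any other component. Repeatedly add the lightest edge leaving the current set, together with the whole component at its far end. All the added edges belong to $M$.

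Given the past, the weights from a reached vertex to the unreached vertices are only conditioned to exceed a common threshold. The far end of the next edge is therefore uniform among the unreached vertices, and each step reaches $K_I$ with probability at least $c$. So, outside an event of probability $Cn(1-c)^{\log^2n}$, the path of $M$ from any vertex to $K_I$ meets at most $\log^2n$ other components. By Step 2, every path $P$ of $M$ then satisfies $|P\setminus K_I|\le6\ell_I\log^2n$.

Since $\ell_I\le C\sqrt a$, combining this with (6) gives
$$|P\setminus K_0|\le6\sum_{i<I}\ell_i+6\ell_I\log^2n\le Ca\Lambda^{-1/2}.\qquad∎$$

**Paths in the critical window.** Put $\ell=\lfloor1/(20\varepsilon)\rfloor$, $g=4\ell$ and $b=\lceil\Lambda^{1/10}\rceil$. Note that $n/\ell^3\le C\Lambda^3$. A *run* is a path of length $g$ in $G(t_-)$.

An oriented edge $(x,y)$ of $G(t_-)$ is *thin* if it is a bridge, the vertices $x$ and $y$ each start a path of length $\ell$ on their own side, and the side of $y$ is a tree with at most $\ell^2/b$ vertices.

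**Lemma 8.** *The following events are likely.*

*(E1) $G(t_-)$ has no path of length $bg$.*

*(E2) Every path of length $(b+3)g$ in $G(t_+)$ contains a run.*

*(E3) At most $\Lambda^4$ components of $G(t_-)$ contain a run, and at most $b$ of these contain a cycle.*

*(E4) There are fewer than $\ell$ thin edges.*

**Proof:** by Lemma 6, (E1) fails with probability at most $C\Lambda^3e^{-cb}$.

*(E2).* Count the paths of length $bg$ in $G(t_+)$ with the following two properties: none of their $b$ consecutive groups of $g$ edges is a run, and they can be prolonged by $g$ edges at both ends. Since $\varepsilon g\le1/5$,
$$n^g\big(p_{t_+}^g-p_{t_-}^g\big)\le2\varepsilon g\,(1+\varepsilon)^{g-1}\le\tfrac12.$$
By the BK inequality and Lemma 6(i), the expected count is at most $n2^{-b}(6/g)^2$. A path violating (E2) contains more than $g$ such paths. So (E2) fails with probability at most $C\Lambda^32^{-b}$.

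*(E3).* Let $X$ count the components with a given property. Suppose that $\mathbf EX\le\mu$ for the restriction of $G(t_-)$ to every vertex set. Conditioning successively on components shows that the $j$-th factorial moment of $X$ is at most $\mu^j$. It is thus enough to obtain $\mu\le C\Lambda^3$ for the first count and $\mu\le C$ for the second. The first bound follows from Lemma 6(i) and (iii).

Suppose that a component contains a run and a cycle. A vertex $x$ of the cycle starts a path $Q$ of length $2\ell$. Leave $x$ by an edge of the cycle which is not in $Q$, and follow the cycle until it meets $Q$. This arc and $Q$ form a cycle with a path attached, with at least $2\ell$ edges in total. Either this cycle is longer than $\ell$, or the attached path has length at least $\ell$. Hence we may take
$$\mu=\sum_{j>\ell}\frac{(1-\varepsilon)^j}{2j}+\sum_{j\le\ell}\frac1{2j}\cdot j\cdot\frac6\ell\le C.$$

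*(E4).* Put $\varepsilon'=\sqrt b/\ell\in[\varepsilon,\frac12]$ and $t'=1-\varepsilon'$. Fix $x$, $y$ and a tree with $s\le\varepsilon'^{-2}$ vertices which contains $y$ but not $x$. It is the component of $y$ in $G(t)-x$ with probability $p_t^{s-1}e^{-t\kappa/n}$, where $\kappa\ge s(n-1-s)$ does not depend on $t$. As $p_{t_-}/p_{t'}\le t_-/t'$, the logarithm of the ratio of these probabilities at $t_-$ and $t'$ is at most
$$s(t_--t')\Big(\frac1{t'}-1+\frac{s+1}n\Big)\le2s\varepsilon'^2+\frac{2\varepsilon's^2}n\le4.$$
Apply Lemma 6(ii) at time $t'$. It follows that, with probability at most $(C/\ell)e^{-\sqrt b/2}$, the component of $y$ in $G(t_-)-x$ is such a tree and contains a path of length $\ell$ from $y$.

Given this component, the edge $xy$ is present with probability at most $1/n$. Independently, $x$ starts a path of length $\ell$ outside the component with probability at most $6/\ell$. The expected number of thin edges is therefore at most $Cn\ell^{-2}e^{-\sqrt b/2}$. We conclude by Markov's inequality. ∎

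**Proof of Proposition 3:** assume the events of Lemmas 7 and 8, and let $P$ be a path of $M$. Cut $P\cap K$ into consecutive stretches of length $(b+3)g$ and a shorter remainder. By (E2), each stretch contains a run. Runs in non-adjacent stretches lie in different components of $G(t_-)$, since otherwise the part of $P$ between them would contradict (E1).

By (E3), there are at most $2\Lambda^4$ stretches. Together with Lemma 7, this gives $D\le a\Lambda^4$.

Suppose now that $P$ has length at least $a\Lambda^{-1/3}$. Then $P\cap K$ has at least half this length. Since $(2b+1)(b+3)g\le Ca\Lambda^{-4/5}$, there are at least $2b+1$ stretches. By (E3), $P$ contains a run $x_0,\dots,x_{4\ell}$ lying in an acyclic component of $G(t_-)$. This component is a subtree of $M$ contained in one block.

By (E4), for at least $\ell$ of the indices $\ell<i<3\ell$, neither $(x_{i-1},x_i)$ nor $(x_{i+1},x_i)$ is thin. For such an index, both sets in the definition of thickness have more than $\ell^2/b\ge a^2\Lambda^{-3}$ vertices. Since $\ell\ge a\Lambda^{-3}$, this proves (b).

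It remains to bound $D$ from below. Put $\rho=\lfloor a\Lambda^{-2}\rfloor$. If $D\le\rho$, then at least $a^2$ vertices have a ball of radius $\rho$ in $G(t_+)$ containing at least $a^2$ vertices. The size of such a ball is stochastically dominated by $Y_\rho$, where $Y_j$ is the total population up to generation $j$ of a Galton–Watson process with Poisson($t_+$) offspring.

Let $\beta=1/(100\rho^2)$ and $\psi_j=\log\mathbf E\,e^{\beta Y_j}$. Then $\psi_0=\beta$ and $\psi_{j+1}=\beta+t_+(e^{\psi_j}-1)$. As long as $\psi_j\le1/\rho$, we have $\psi_{j+1}\le\beta+(1+1/\rho)^2\psi_j$. By induction, $\psi_j\le e^2(j+1)\beta\le1/\rho$ for all $j\le\rho$. By Markov's inequality, the event above has probability at most
$$\frac n{a^2}\,\mathbf P(Y_\rho\ge a^2)\le a\,\frac{e^{\psi_\rho}-1}{e^{\beta a^2}-1}\le\frac{C\Lambda^2}{e^{\Lambda^4/100}-1}.$$
This completes the proof of (a). ∎

## 5 Proofs of Theorems 4 and 5

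We write $\pi(k)=\mathbf P(D=k)$.

**Lengthening a branch.** Let $e=(x,y)$ be an active edge of a configuration $\omega$, and let $y^+$ follow $y$ on the path to the tip $v_e$. A vertex $z$ is *movable* if it belongs to $S_e$ but not to this path. There are at least $|S_e|-H_e-1$ movable vertices.

For a movable $z$, let $z^-\in S_e$ be its neighbor in the direction of $y$. We call the vertices of $T_{(z^-,z)}$ the *descendants* of $z$. Define $\omega^z$ by deleting the edges $z^-z$ and $yy^+$ and adding the edges $yz$ and $zy^+$. Only the tree on $S_e$ has changed, so $\omega^z$ has the same probability as $\omega$.

**Lemma 9.** *(i) In $\omega^z$, the edge $e$ is active and has the same tip, and $H_e$ has increased by one.*

*(ii) For fixed $e$, a configuration is of the form $\omega^z$ for at most $|S_e|$ pairs $(\omega,z)$.*

*(iii) If $e$ is on the spine of $\omega$ and $H_e\le D/2$, then the spine of $\omega^z$ is that of $\omega$ with $z$ inserted after $y$.*

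**Proof:** the distance from $y$ to $v_e$ increases by one, and no distance from $y$ increases by more. This gives (i). From $\omega^z$ and $e$ we recover $z$ and $y^+$ as the two vertices following $y$ towards the tip. Then $\omega$ is determined by $z^-\in S_e$, which gives (ii).

For (iii), we check (2) for the lengthened path. A vertex which is not a descendant of $z$ keeps its nearest vertex on the path and its distance to it, and the right side of (2) does not decrease. If $w\ne z$ is a descendant of $z$, then, with distances and $H_e$ computed in $\omega$,
$$d(w,z)+\eta_w\le d(w,y)-1+\eta_w<H_e-1+\eta_{v_e}<H_e.$$
In $\omega^z$, the distances from $z$ to the two ends of the path are $H_e$ and $D-H_e+1\ge H_e$. So (2) holds. ∎

Write the spine as $x_0,\dots,x_D$. There are two orientations, according to whether $x_0$ is the end with the smaller or the larger label. Fix one of them. For $1\le h<D$, let $m_h$ be the largest value of $|S_e|$ over the active edges $e=(x_{i-1},x_i)$ with $i\ge h$, and let $e_h$ be the first edge attaining it. If there is no such edge, set $m_h=0$.

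**Lemma 10.** *Let $h<k\le2h$. For every nonnegative function $\Psi$ of the configuration,*
$$\mathbf E\big[\Psi;\,D=k+1\big]\ge\mathbf E\Big[\frac1{m_h}\sum_z\Psi(\omega^z);\;D=k,\ m_h>0\Big],\tag{7}$$
*where the sum runs over the movable vertices for $e_h$. This sum has at least $m_h-k$ terms.*

**Proof:** let $\omega$ have diameter $k$ and $m_h>0$, and put $e=e_h$. We have $H_e\le k-h\le k/2$, so Lemma 9(iii) applies. In particular, $\omega^z$ has diameter $k+1$.

We claim that $\omega^z$ has the same $m_h$ and $e_h$ as $\omega$. The edges of the spine up to and including $e$ keep their sets $S$ and remain active or inactive. A later edge whose head is in $S_e$ has a set strictly smaller than $S_e$. Once the spine has left the block, the branches contain no vertex of $S_e$ and are unchanged. This proves the claim.

By Lemma 9(ii), a configuration of diameter $k+1$ therefore arises from at most $m_h$ pairs $(\omega,z)$. Each of these $\omega$ has the same probability as that configuration, and (7) follows. ∎

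**One-sided regularity.** Let $m$ be the smaller of the values of $m_{\lfloor3D/4\rfloor}$ for the two orientations. Set $R=\min(1,D/m)$, with $R=1$ if $m=0$.

**Lemma 11.** *We have $\mathbf E[(aR)^2]\le C$. Moreover, (4) holds and, for all integers $k\le l$,*
$$a\pi(k)\le C\,\mathbf P(D\ge k)^{1/2},\qquad a\pi(k)-a\pi(l)\le C\sqrt{(l-k)/a}.\tag{8}$$

**Proof:** apply Proposition 3(a) with $\Lambda$ and Proposition 3(b) with $\Lambda'=64\Lambda^6$. On the resulting event, each end quarter of the spine has length at least $a\Lambda'^{-1/3}$, so it has a $\Lambda'^{-3}$-thick vertex. Hence $m\ge a^2\Lambda'^{-3}$ and $aR\le2^{18}\Lambda^{22}$. Thus
$$\mathbf P\big(aR>2^{18}\Lambda^{22}\big)\le2C_q\Lambda^{-q}\qquad\text{whenever }64\Lambda^6\le n^{1/100}.$$
Since $aR\le a$ and $q$ is arbitrary, the second moment of $aR$ is bounded.

For $k\ge2$, take $\Psi=1$ and $h=\lceil k/2\rceil\le\lfloor3k/4\rfloor$ in (7). As $m_h\ge m$, we get
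$$\pi(k)-\pi(k+1)\le\mathbf E[R;\,D=k].\tag{9}$$
This is trivial for $k<2$. Summing (9) from $k$ to infinity and using the Cauchy–Schwarz inequality gives the first bound in (8). In particular, $\mathbf P(k\le D<l)\le C(l-k)/a$. Summing (9) from $k$ to $l-1$ then gives the second bound. Finally, the total increase of $\pi$ equals its total decrease, so the sum in (4) is at most $2\mathbf ER$. ∎

By (1) and (8), $\Delta$ has a bounded density $f$. The estimate (8) does not exclude upward jumps of $f$. We exclude them by using both ends of the spine.

**Lemma 12.** *The density $f$ has a version which is continuous on $(0,\infty)$.*

**Proof:** fix $\xi>0$. It suffices to treat the interval $J=(\xi,1.1\,\xi)$. In this proof, $n$ is large and constants may depend on $\xi$. Put $r=\lfloor\xi a/4\rfloor$ and fix a small $\gamma>0$. When $D>r$, let $N$ and $N'$ be the numbers of $\gamma$-thick vertices among $x_1,\dots,x_r$ and among $x_{D-r},\dots,x_{D-1}$, respectively.

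*Step 1: ends with few thick vertices.* Let $A=\{D>\xi a,\ N<\gamma a\}$. Proposition 3(b), with $\Lambda=\gamma^{-1/3}$, gives $\mathbf P(A)\le C\gamma^2$.

Take $h=\lceil3\xi a/5\rceil$. The move of Lemma 10 preserves the blocks, the vertices $x_0,\dots,x_h$, and the vertex sets on the two sides of each edge between these vertices. It therefore preserves $N$. For $\xi a<k\le1.2\,\xi a$, we have $k\le 2h$ and $h\le\lfloor3k/4\rfloor$, so (7) with $\Psi=\mathbf 1_A$ gives
$$\mathbf P(A,D=k)-\mathbf P(A,D=k+1)\le\mathbf E[R;\,A,\,D=k].$$
Let $k/a\in J$. Sum this inequality from $k$ to $l-1$, and average over $l\in[k,k+\xi a/20]$. We obtain
$$a\,\mathbf P(A,D=k)\le C\,\mathbf P(A)+\mathbf E[aR;A]\le C\gamma.\tag{10}$$
The same bound holds with $N'$ in place of $N$.

*Step 2: separating the two ends.* Take a configuration and two oriented edges $e,e'$ pointing away from each other. Let $y,y'$ be their heads, and suppose that
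$$L:=d(y,y')>2r,\qquad|S_e|\ge\gamma a^2,\qquad|S_{e'}|\ge\gamma a^2.$$
Erase the trees on $S_e$ and $S_{e'}$. We call *frame* the remaining data: the blocks, the ordered pair $(e,e')$, the two sets, and all the edges which were not erased.

The configurations compatible with a frame $\varphi$ correspond to the pairs $(\tau,\tau')$ of trees on $S_e$ and $S_{e'}$. By Lemma 1, they are equally likely. Let $P(\varphi)$ be their total probability, and let $\mathbf P_\varphi$ be the law under which $\tau$ and $\tau'$ are independent and uniform.

Given $\varphi$, the tip $u=v_e$ and the height $H=H_e$ depend only on $\tau$. Likewise, $v=v_{e'}$ and $H'=H_{e'}$ depend only on $\tau'$. Suppose that $H,H'\le2r$, and consider (2) for the path from $u$ to $v$.

- For a vertex of $T_e$, the inequality involving $u$ holds by definition of the tip. The other one then holds because $L>2r$. The same applies to $T_{e'}$.
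- For the vertices outside both branches, the inequalities amount to $H+\eta_u>\alpha$ and $H'+\eta_v>\alpha'$, where $\alpha,\alpha'\in[-\infty,\infty)$ depend only on $\varphi$.

So this path is the spine exactly when these last two inequalities hold. Define
$$F=\{e\text{ is active},\ H\le2r,\ H+\eta_u>\alpha\},$$
and define $F'$ in the same way from $e'$.

Let $N$ now count the $\gamma$-thick vertices among the first $r$ interior vertices of the path from $u$ to $v$. It depends only on $\varphi$ and $\tau$, because these determine the vertex sets on the two sides of each edge between $u$ and $y'$. The same is true of the thickness of $y$. Set
$$g_\varphi(i)=\mathbf 1_{\{1\le i\le r\}}\;\mathbf E_\varphi\Big[\frac1N;\ F,\ H=i,\ y\text{ is }\gamma\text{-thick},\ N\ge\gamma a\Big].$$
Define $g'_\varphi$ symmetrically, and put
$$\nu(k)=\frac12\sum_\varphi P(\varphi)\,(g_\varphi*g'_\varphi)(k-L).\tag{11}$$

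By independence of $\tau$ and $\tau'$, the sum (11) runs over the configurations of diameter $k$ with $N,N'\ge\gamma a$. Each one is counted with its probability times $1/(2NN')$, once for every choice of an orientation of its spine and of thick vertices $x_i,x_{k-j}$ with $i,j\le r$ and $k-i-j>2r$. Hence $\nu\le\pi$. If $k/a\in J$, the condition $k-i-j>2r$ is automatic, and (10) yields
$$0\le a\pi(k)-a\nu(k)\le C\gamma.\tag{12}$$

*Step 3: an $\ell^2$ bound.* By Lemma 9(i) and (ii), for $i<2r$,
$$\mathbf P_\varphi(F,H=i+1)\ge\Big(1-\frac{2r}{\gamma a^2}\Big)\mathbf P_\varphi(F,H=i).$$
For $i\le r<l\le2r$, it follows that
$$\mathbf P_\varphi(F,H=i)\le\mathbf P_\varphi(F,H=l)+\frac{2r}{\gamma a^2}\,\mathbf P_\varphi(F).$$
Averaging over $l$ gives $\mathbf P_\varphi(F,H=i)\le C_\gamma a^{-1}\mathbf P_\varphi(F)$. Therefore $\|g_\varphi\|_2\le C_\gamma a^{-3/2}\mathbf P_\varphi(F)$, and similarly for $g'_\varphi$.

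On $F\cap F'$, the edges $e$ and $e'$ lie on the spine, with their heads at distance between $1$ and $2r$ from opposite ends. A configuration has at most $8r^2$ such ordered pairs of edges. Hence $\sum_\varphi P(\varphi)\mathbf P_\varphi(F)\mathbf P_\varphi(F')\le8r^2$. By (11), the Cauchy–Schwarz inequality and Parseval's identity,
$$\int_{-\pi}^{\pi}\Big|\sum_k\nu(k)e^{\mathrm ik\theta}\Big|\,d\theta\le C\sum_\varphi P(\varphi)\,\|g_\varphi\|_2\,\|g'_\varphi\|_2\le\frac{C_\gamma}a.\tag{13}$$

*Step 4: passage to the limit.* The measures $\sum_k\nu(k)\delta_{k/a}$ are dominated by the laws of $D/a$, so they converge weakly along a subsequence. By (13) and Fatou's lemma, the limit has an integrable Fourier transform. It thus has a continuous density $f_\gamma$. By (12), $0\le f-f_\gamma\le C\gamma$ almost everywhere on $J$, where $C$ does not depend on $\gamma$. As $\gamma\to0$, the functions $f_\gamma$ converge uniformly on $J$ to a version of $f$. ∎

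**Proof of Theorem 4:** take $f$ continuous on $(0,\infty)$ and zero elsewhere. The first bound in (8) gives $f(\xi)\le C\,\mathbf P(\Delta\ge\xi)^{1/2}$, so $f$ vanishes at infinity.

Fix $\delta>0$ and put $j=\lceil\delta a\rceil$. Averaging the second bound in (8) on each side of $k$ gives, for large $n$ and all $k$,
$$\frac aj\,\mathbf P(k-j<D\le k)-C\sqrt\delta\;\le\;a\pi(k)\;\le\;\frac aj\,\mathbf P(k\le D<k+j)+C\sqrt\delta.\tag{14}$$
By Proposition 3(a), $\mathbf P(\Delta\le2\delta)\le C\delta^2$. The upper bound in (14) then gives $f\le C\sqrt\delta$ on $(0,\delta)$ for $\delta\le1$. So $f$ is continuous at $0$, and hence uniformly continuous on $\mathbb R$. Let $w_f$ be its modulus of continuity.

Since $\Delta$ has no atoms, the distribution functions of $D/a$ converge uniformly. Thus (14) implies
$$\limsup_{n\to\infty}\ \sup_k\big|a\pi(k)-f(k/a)\big|\le w_f(\delta)+C\sqrt\delta.$$
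Letting $\delta\to0$ proves (3). The bound (4) was proved in Lemma 11. Together with (3), it shows that $f$ has bounded variation. ∎

**Proof of Theorem 5:** let $\Phi$ be a function with values in $[0,1]$ which is $1$-Lipschitz for the Gromov–Prokhorov distance. Put $\pi_\Phi(k)=\mathbf E[\Phi(\overline M_n);D=k]$.

The move $\omega\mapsto\omega^z$ changes distances between non-descendants of $z$ by at most one. So it changes $\Phi$ by at most $1/a+n_z/n$, where $n_z$ is the number of descendants of $z$. Each vertex descends from at most $D$ movable vertices, so $\sum_zn_z\le nD$. Applying (7) as in the proof of (9), we obtain
$$\pi_\Phi(k)-\pi_\Phi(k+1)\le\mathbf E[2R+1/a;\,D=k].$$
The same holds for $1-\Phi$, and $\pi_\Phi+\pi_{1-\Phi}=\pi$. Hence, for $k\le l$,
$$a\,|\pi_\Phi(k)-\pi_\Phi(l)|\le C\sqrt{(l-k)/a}+a\,|\pi(k)-\pi(l)|.$$

Define the finite measures $\mu_{\xi,\delta}=\delta^{-1}\mathbf P(\mathscr M\in\cdot\,,\ \xi\le\Delta\le\xi+\delta)$. Let $k_n/a\to\xi$. Averaging the last inequality over $l\in[k_n,k_n+\delta a)$ and using (1) and (3), we get
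$$\limsup_{n\to\infty}\big|a\pi_\Phi(k_n)-\mu_{\xi,\delta}(\Phi)\big|\le C\sqrt\delta+w_f(\delta).\tag{15}$$

The right side depends on neither $\Phi$ nor $\xi$. As $\delta\to0$, the measures $\mu_{\xi,\delta}$ are therefore Cauchy for the bounded Lipschitz distance, uniformly in $\xi$. The underlying space is complete and separable, so they converge to a measure $\mu_\xi$ of mass $f(\xi)$. Each map $\xi\mapsto\mu_{\xi,\delta}$ is continuous, and hence so is $\xi\mapsto\mu_\xi$.

By (15), $a\pi_\Phi(k_n)\to\mu_\xi(\Phi)$. If $f(\xi)>0$, dividing by $a\pi(k_n)\to f(\xi)$ gives the convergence to $\mathbf Q_\xi:=\mu_\xi/f(\xi)$. Finally, for every continuous function $\chi$ with compact support,
$$\int\chi(\xi)\,\mu_\xi(\Phi)\,d\xi=\lim_{\delta\to0}\int\chi(\xi)\,\mu_{\xi,\delta}(\Phi)\,d\xi=\mathbf E\big[\chi(\Delta)\,\Phi(\mathscr M)\big].$$
This identifies $(\mathbf Q_\xi)$ as the conditional law of $\mathscr M$ given $\Delta$. ∎
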